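\documentclass[11pt]{amsart}
\usepackage[a4paper,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Tor}{\mathsf{T}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}

\title{Lie theory for Riemannian groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the infinitesimal counterpart of the Riemannian groupoids of del Hoyo and Fernandes. It consists of a metric on the base of a Lie algebroid and a connection, such that transport along normal geodesics respects the canonical relation of the algebroid. We call it an IM metric. Every $2$-metric differentiates to an IM metric and, up to equivalence, every complete IM metric integrates to a simplicial metric on the source-simply-connected groupoid. Over a compact base this is a one-to-one correspondence of equivalence classes. As an application, we determine which Lie algebroids over a compact manifold come from Riemannian groupoids.
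\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Most compatible geometric structures on a Lie groupoid can be recovered from its Lie algebroid. Poisson groupoids correspond to Lie bialgebroids \cite{MX}, and multiplicative tensors correspond to infinitesimally multiplicative (IM) tensors \cite{BD}. Riemannian metrics have been an exception. Del Hoyo and Fernandes \cite{dHF1} defined a Riemannian groupoid as a Lie groupoid with a \emph{$2$-metric}, a suitable metric on the manifold of composable pairs. These metrics linearize the groupoid around its orbits, and their equivalence classes are the Riemannian metrics on the quotient stack \cite{dHF2}. They are not multiplicative tensors, so the general theory does not say what a $2$-metric differentiates to, or how to decide from the algebroid whether one exists. In this paper we answer the first question in general, and the second for source-simply-connected groupoids over a compact base.

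Two weaker notions came earlier: transversally invariant metrics on the objects, or $0$-metrics \cite{PPT}, and compatible metrics on the arrows, or $1$-metrics \cite{GGHR}. On the infinitesimal side, the closest work is that of Kotov and Strobl. In \cite{KS1} they studied Lie algebroids with a metric $\eta$ on the base and a connection $\nabla$ satisfying a Killing equation. They showed that the orbits then form a singular Riemannian foliation, and that algebroids of proper groupoids carry such data. In \cite{KS2} they assumed in addition that the basic curvature of $\nabla$ vanishes and that the algebroid has an invariant fibre metric, and they determined when these data integrate to a bi-invariant $1$-metric. We know of no earlier infinitesimal characterization of $2$-metrics. (The Riemannian Lie algebroids of \cite{Bou} carry a fibre metric subject to no compatibility, and are a different notion.)

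Our answer is the following. An \emph{IM metric} on $A\Rightarrow M$ is a pair $(\eta,\nabla)$ such that
\[
\bn\eta=0,\qquad \cR(X;\cdot,\cdot)=0\quad\text{for all } X\perp\rho(A),
\]
where $\bn$ is the basic connection and $\cR$ is the basic curvature of $\nabla$. Theorem \ref{main} says that every $2$-metric gives an IM metric. It also says that, if $\eta$ is complete and $G$ is a source-simply-connected integration of $A$, then $G$ carries a $2$-metric inducing the same inner products as $\eta$ on the normal spaces to the orbits. In fact we obtain compatible metrics on the whole nerve of $G$. We assume neither properness nor regularity, and the orbits need not be closed. The first equation alone characterizes $1$-metrics (Theorem \ref{one}).

Our phrasing of the definition in \S\ref{s4} follows Man\c{c}ur's work on double Lie bialgebroids \cite[\S4.2]{Man}, which builds on \cite{LB,Jotz}. There a Lie algebroid is replaced by a relation $\Pi_A\subseteq TA\times TA$, further structures are added one at a time, and each compatibility condition is read as a property of that relation. This point of view does not require the second structure to be a morphism of algebroids, which makes it suitable for metrics. We take as second structure the parallel transport along geodesics normal to the orbits. The first equation above makes this transport respect the two sides of $\Pi_A$, and the second makes it respect $\Pi_A$ itself (Proposition \ref{relation}). The transport is then a Lie algebroid morphism. We integrate this morphism over each orbit closure and rebuild the metric from its derivative. The resulting dictionary is as follows.

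\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
\textbf{On the groupoid} & \textbf{On the algebroid} & \textbf{Hypotheses for integration}\\ \hline
$1$-metric & Killing pair & source-connected, Hausdorff\\ \hline
$2$-metric, simplicial metric & IM metric & source-simply-connected, complete\\ \hline
\end{tabular}
\end{center}

\medskip

There are two further consequences. An algebroid with an IM metric is linearizable around every invariant embedded submanifold, whether or not it is integrable. If the metric is complete, the algebroid is integrable as soon as its restriction to each orbit is. Examples show that neither completeness nor source-simple-connectedness can be omitted from Theorem \ref{main}. The groupoid in the first example is not Hausdorff, and we do not decide whether the Hausdorff property could replace completeness.

In \S\ref{s2} we recall metrics on groupoids. In \S\ref{s3} we discuss Killing pairs and their geodesic transport. In \S\ref{s4} we define IM metrics through the relation $\Pi_A$ and prove the main theorem. The application to integrability is in \S\ref{s5}, and a lemma on frame bundles is proved in Appendix \ref{app}.

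\subsection*{Notations}
A Lie groupoid $G\rightrightarrows M$ has source $s$, target $t$, and Lie algebroid $A=\ker ds|_M\Rightarrow M$ with anchor $\rho=dt$. Manifolds are Hausdorff, except possibly spaces of arrows. The orbits of $A$ are its connected leaves. Restrictions to an invariant submanifold $S$ are written $A_S$ and $G_S$. We regard an element of $S^2E$ both as a quadratic form on $E^*$ and as a map $E^*\to E$.

\section{Review of Riemannian groupoids}\label{s2}

We view a point of the nerve $G^{(n)}$ as a family of arrows $g_{ij}:x_j\to x_i$, $0\le i,j\le n$, with $g_{ij}g_{jk}=g_{ik}$. The group $S_{n+1}$ permutes the indices, the face maps $G^{(n)}\to G^{(n-1)}$ delete an index, and $p_i:G^{(n)}\to M$ selects the vertex $x_i$.

\begin{definition}[\cite{dHF1,dHF2}]
For $n\geq1$, an \textbf{$n$-metric} is an $S_{n+1}$-invariant Riemannian metric $\eta_n$ on $G^{(n)}$ for which the face maps are Riemannian submersions onto some metric $\eta_{n-1}$. It thus induces metrics $\eta_{n-1},\dots,\eta_0$. A \textbf{simplicial metric} is a sequence of $n$-metrics, one for each $n$, each inducing the previous one.
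\end{definition}

The \textbf{transverse metric} of a metric $\eta$ on $M$ is the restriction of $\eta^{-1}$ to the spaces $\ann\rho(A_x)\subseteq T^*_xM$. Two $2$-metrics, or two simplicial metrics, are \textbf{equivalent} if the metrics they induce on $M$ have the same transverse metric.

We mostly work with inverse metrics. A submersion is Riemannian exactly when its differential sends one inverse metric to the other, and this condition is linear.

The algebroid acts at each vertex. Let $a\in A_{x_j}$ be the velocity of a curve $h(\tau)$ in $s^{-1}(x_j)$ starting at the unit. Replacing $x_j$ by $t(h(\tau))$, and $g_{jk}$ by $h(\tau)g_{jk}$ for $k\neq j$, gives a curve in $G^{(n)}$. We call its velocity $\rho_j(a)$. For $n=0$ this is the anchor. The next lemma is a form of the gauge trick of \cite{dHF1}.

\begin{lemma}\label{vertical}
Let $\ell\in\Gamma(S^2A)$ be positive definite, and put $\ell_n=\sum_{j=0}^n\rho_j\ell\rho_j^*$. Then $\ell_n$ is positive semidefinite and $S_{n+1}$-invariant, and each face map sends $\ell_n$ to $\ell_{n-1}$. The null covectors of $\ell_n$ are the $p_0^*\alpha$ with $\alpha\in\ann\rho(A)$.
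\end{lemma}

\begin{proof}
Permutations permute the $\rho_j$. Deleting the index $j$ kills $\rho_j$ and preserves the others. A covector is null when it annihilates the images of all the $\rho_j$. The images of $\rho_1,\dots,\rho_n$ span $\ker dp_0$, and $dp_0\circ\rho_0=\rho$.
\end{proof}

A singular foliation on a Riemannian manifold is \textbf{Riemannian} if every geodesic orthogonal to one leaf is orthogonal to all the leaves it meets. For a regular foliation, this says that flows tangent to the leaves preserve the transverse metric. We use the following theorem of Molino \cite[Chapters 5 and 6]{Mol}. In this generality it is contained in the main theorem of \cite{AR}.

\begin{theorem}\label{molino}
The closures of the leaves of a singular Riemannian foliation on a complete Riemannian manifold are embedded submanifolds, and they form a partition of the manifold.
\end{theorem}

We also use Lie's second theorem \cite{MX}: a morphism between the algebroids of two Lie groupoids integrates uniquely if the first groupoid is source-simply-connected.

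\section{Killing pairs on Lie algebroids}\label{s3}

Let $\nabla$ be a linear connection on a Lie algebroid $A\Rightarrow M$, with curvature $R^\nabla$. Its \textbf{basic connections} and its \textbf{torsion} are
\begin{gather*}
\bn_aX=[\rho a,X]+\rho(\nabla_Xa),\qquad \bn_ab=[a,b]+\nabla_{\rho b}a,\\
\Tor(a,b)=\nabla_{\rho a}b-\nabla_{\rho b}a-[a,b].
\end{gather*}
The anchor intertwines the two basic connections. The \textbf{basic curvature} is the tensor
\begin{align}
\cR(X;a,b)&=\nabla_X[a,b]-[\nabla_Xa,b]-[a,\nabla_Xb]-\nabla_{\bn_bX}a+\nabla_{\bn_aX}b\label{R1}\\
&=R^\nabla(X,\rho a)b-R^\nabla(X,\rho b)a-(\nabla_X\Tor)(a,b).\label{R2}
\end{align}
The second line follows by expanding $\nabla_X\Tor$.

We recall the description of these objects by jets \cite{Bla,AAC}. The connection is a splitting $j:A\to J^1A$ of the jet algebroid. In the natural representations of $J^1A$ on $TM$ and $A$, the section $j(a)$ acts as $\bn_a$. Moreover
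\begin{equation}\label{jet}
[ja,jb]-j[a,b]=\pm\,\cR(\cdot\,;a,b)\in\Hom(TM,A),
\end{equation}
with a sign depending on conventions. In particular, the curvature of $\bn$ on $TM$ is $\pm\rho\circ\cR$.

If $G$ integrates $A$, then $J^1A$ is the algebroid of the groupoid $J^1G$. Its arrows over $g$ are the linear maps $\zeta:T_{s(g)}M\to T_gG$ such that $ds\circ\zeta=\mathrm{id}$ and $\lambda_\zeta:=dt\circ\zeta$ is invertible. The product is $(\zeta\zeta')X=dm(\zeta\lambda_{\zeta'}X,\zeta'X)$, where $m$ is the multiplication of $G$. This groupoid acts on $TM$ by $\lambda$ and also acts on $A$, and the anchor is equivariant.

\begin{definition}[\cite{KS1}]
A \textbf{Killing pair} on $A$ is a Riemannian metric $\eta$ on $M$ together with a connection $\nabla$ on $A$ such that $\bn_a\eta=0$ for all $a$. It is \textbf{complete} if $\eta$ is.
\end{definition}

We write $N_x=\rho(A_x)^\perp$ and $N=\bigcup_xN_x\subseteq TM$. The dimension of $N_x$ may vary with $x$.

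\begin{lemma}\label{correct}
Suppose that $\bn_a\eta^{-1}=\rho\, \mathsf{m}(a)\rho^*$ for some $\mathsf{m}\in\Gamma(A^*\otimes S^2A)$. Then
$\nabla'_Xa=\nabla_Xa-\frac12\mathsf{m}(a)\rho^*\eta X$
forms a Killing pair with $\eta$, and $\nabla'_X=\nabla_X$ for $X\in N$.
\end{lemma}

\begin{proof}
On $TM$ the operator $\bn_a$ changes by $C=-\frac12\rho\, \mathsf{m}(a)\rho^*\eta$. Hence $\bn_a\eta^{-1}$ changes by $C\eta^{-1}+\eta^{-1}C^*=-\rho\, \mathsf{m}(a)\rho^*$. For $X\in N$ we have $\rho^*\eta X=0$.
\end{proof}

\begin{example}\label{action}
If a Lie algebra acts on $(M,\eta)$ by Killing fields, then $\eta$ and the trivial connection form a Killing pair on the action algebroid, and $\cR=0$.
\end{example}

\begin{example}\label{foliation}
Suppose that $\mathcal F=\rho(A)$ has constant rank and is Riemannian for $\eta$. Define a connection on $\mathcal F$ as follows: $\nabla^{\mathcal F}_XY$ is the leafwise Levi-Civita derivative for $X\in\mathcal F$, and the $\mathcal F$-component of $[X,Y]$ for $X\in N$. Choose $\nabla$ with $\rho\nabla=\nabla^{\mathcal F}\rho$. Then $\bn$ is the sum of the leafwise Levi-Civita connection and the Bott connection, so $(\eta,\nabla)$ is a Killing pair.
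\end{example}

Fix a Killing pair. A \textbf{normal representation} is a smooth subbundle $E\subseteq TM|_S$, over an invariant immersed submanifold $S$, which lies in $N$ and is preserved by $\bn$. The curvature of $\bn$ on $E$ takes values in $E\cap\rho(A)=0$. So $E$ is an orthogonal representation of $A_S$, and we have the action algebroid $A_S\ltimes E\Rightarrow E$. Since $\bn$ preserves $\eta$ and $TS$, one example is $TS^\perp$. Another is $N_S=N|_S$ when $\rho$ has constant rank along $S$, for instance when $S$ is an orbit.

For $v\in E_x$ and $a\in A_x$, let $a(t)$ be the $\nabla$-parallel transport of $a$ along the geodesic $c_v(t)=\exp(tv)$. Wherever the geodesic is defined, we put
\[
\Exp_t:A_S\ltimes E\longrightarrow A,\qquad \Exp_t(a,v)=a(t),\qquad \Exp=\Exp_1 .
\]
This is a fibrewise isomorphism covering $v\mapsto\exp(tv)$.

Identify $TM$ with $T^*M$ through $\eta$. Let $\varphi_t$ be the geodesic flow, with generator $Z$. For $a\in\Gamma(A)$, let $\xi_a$ be the cotangent lift of $\rho a$, that is, the Hamiltonian vector field of $\mu_a(v)=\eta(v,\rho a)$. At points of $N$ it depends only on the value of $a$. On $1$-forms we have $\bn_a\alpha=\mathcal L_{\rho a}\alpha-\alpha(\rho\nabla a)$, and the last term vanishes on $\ann\rho(A)$. Therefore $\xi_a(v)$ is the anchor of $(a,v)\in A_S\ltimes E$. In particular $\xi_a$ preserves the norm on $N$, so the flow of $\rho a$ preserves the transverse metric.

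The first assertion below is from \cite{KS1}. The Hamiltonian form of the Killing equation also appears in \cite{NS}.

\begin{proposition}\label{anchor}
The geodesic flow preserves $N$, so the orbits form a singular Riemannian foliation. For $v\in N$,
\begin{equation}\label{flow}
d\varphi_t\big(\xi_a(v)\big)=\xi_{a(t)}(\varphi_tv).
\end{equation}
Consequently each $\Exp_t$ intertwines the anchors.
\end{proposition}

\begin{proof}
We have $Z\mu_a(v)=\frac12(\mathcal L_{\rho a}\eta)(v,v)$, so the equation $\bn_a\eta=0$ reads $Z\mu_a(v)=\eta(v,\rho\nabla_va)$. In a local frame with $\nabla a_i=\omega_i^ja_j$, this becomes
\[
Z\mu_i=\omega_i^j\mu_j,
\]
where the $\omega_i^j$ are viewed as functions on $TM$. Along a geodesic this is a linear differential equation for the $\mu_i$, so their common zero set $N$ is preserved.

Since $Z$ is Hamiltonian, $[Z,\xi_i]$ is the Hamiltonian vector field of $\omega_i^j\mu_j$. At points of $N$ it equals $\omega_i^j\xi_j$. Write $a(t)=u^i(t)a_i$, so that $\dot u^j=-\omega_i^ju^i$. Then
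\[
\frac{d}{dt}\,d\varphi_{-t}\big(\xi_{a(t)}(\varphi_tv)\big)=d\varphi_{-t}\big(\dot u^j\xi_j+u^i[Z,\xi_i]\big)=0 .
\]
This proves \eqref{flow}. Projecting it to $M$ gives the last assertion.
\end{proof}

\section{IM metrics for Riemannian groupoids}\label{s4}

\subsection{The relation in the definition of IM metrics}

Let $q:A\to M$ be the projection. We use the relation $\Pi_A\subseteq TA\times TA$ of \cite[\S4.2]{Man} in its explicit form, which goes back to \cite{GU}. It consists of the pairs
\begin{equation}\label{pi}
\Big(da(\rho b)+c^{\uparrow},\ \ db(\rho a)+(c-[a,b])^{\uparrow}\Big),\qquad a,b,c\in\Gamma(A),
\end{equation}
evaluated at points of $M$, where $\uparrow$ is the vertical lift.

A connection gives equations for it. Denote by $V^{\mathrm v}\in A$ the vertical part of $V\in TA$. A pair $(V,W)\in T_aA\times T_bA$ lies in $\Pi_A$ if and only if it satisfies the \textbf{side conditions} $dq(V)=\rho b$ and $dq(W)=\rho a$, and its \textbf{defect}
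\[
\delta(V,W)=W^{\mathrm v}-V^{\mathrm v}-\Tor(a,b)
\]
vanishes. The following criterion is known; see \cite[\S2]{JR}.

\begin{lemma}\label{morphism}
Let $\Phi:B\to A$ be a vector bundle map between Lie algebroids which intertwines the anchors. Then $d\Phi\times d\Phi$ preserves the side conditions, and $\Phi$ is a morphism if and only if $d\Phi\times d\Phi$ sends $\Pi_B$ into $\Pi_A$.
\end{lemma}

\begin{proof}
The first claim is immediate. The image of the element \eqref{pi} of $\Pi_B$ has defect
\[
\nabla_{\rho a}\Phi b-\nabla_{\rho b}\Phi a-\Phi[a,b]-\Tor(\Phi a,\Phi b),
\]
computed with the pullback connection. The vanishing of this expression is the criterion of \cite{HM} for $\Phi$ to be a morphism.
\end{proof}

For a Killing pair, Proposition \ref{anchor} shows that geodesic transport respects the side conditions. We now ask it to respect the whole relation.

\begin{definition}
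An \textbf{IM metric} is a Killing pair such that, for every orbit $O$, the map $d\Exp\times d\Exp$ sends $\Pi_{A_O\ltimes N_O}$ into $\Pi_A$ over some neighbourhood of the zero section of $N_O$. Two IM metrics are \textbf{equivalent} if they have the same transverse metric.
\end{definition}

\begin{proposition}\label{relation}
For a Killing pair $(\eta,\nabla)$, the following are equivalent:
\begin{enumerate}
\item[(a)] it is an IM metric;
\item[(b)] $\cR(X;\cdot,\cdot)=0$ for every $X\in N$;
\item[(c)] for every normal representation $E\to S$, the map $\Exp:A_S\ltimes E\to A$ is a Lie algebroid morphism on its whole domain.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $(V,W)\in\Pi_{A_S\ltimes E}$, with $V$ based at $(a,v)$ and $W$ based at $(b,v)$. Put $V_t=d\Exp_t(V)$ and $W_t=d\Exp_t(W)$. By Proposition \ref{anchor}, $dq(V_t)=\rho\, b(t)$ and $dq(W_t)=\rho\, a(t)$.

The vector $V_t$ is the variation field of a family of parallel curves in $A$, and so is $W_t$. Commuting the two covariant derivatives gives
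\[
\frac{D}{dt}V_t^{\mathrm v}=R^\nabla\big(\dot c_v,\rho\, b(t)\big)a(t),\qquad
\frac{D}{dt}W_t^{\mathrm v}=R^\nabla\big(\dot c_v,\rho\, a(t)\big)b(t).
\]
By \eqref{R2}, it follows that
\begin{equation}\label{variation}
\frac{D}{dt}\,\delta(V_t,W_t)=\cR\big(\dot c_v(t);a(t),b(t)\big).
\end{equation}
The map $\Exp_0$ is the projection of the action algebroid, which is a morphism. So $\delta(V_0,W_0)=0$.

If (b) holds, the right side of \eqref{variation} vanishes, because $\dot c_v(t)\in N$. Lemma \ref{morphism} then gives (c), and (c) implies (a).

Assume (a), and take $E=N_O$. The map $\Exp_t$ is the composite of $\Exp$ with the morphism $(a,v)\mapsto(a,tv)$, so the defect vanishes for small $t$. At $t=0$, formula \eqref{variation} gives $\cR(v;a,b)=0$. Since $O$, $v$, $a$ and $b$ are arbitrary, this is (b).
\end{proof}

Taking $E=TS^\perp$, we get an algebroid version of the linearization theorem of \cite{dHF1}.

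\begin{corollary}
Let $A$ have an IM metric, and let $S$ be an invariant embedded submanifold. Over a tubular neighbourhood of $S$, the map $\Exp$ is an isomorphism from the linear model $A_S\ltimes TS^\perp$ to $A$.
\end{corollary}

\begin{example}\label{injective}
If the anchor is injective on a dense open set, every Killing pair is an IM metric. Indeed, near a point of the zero section of $N_O$, the map $\Exp$ is an isomorphism of anchored bundles. The two brackets have the same image under the anchor, so they agree on a dense set, and hence everywhere.
\end{example}

\begin{example}
If the anchor is zero, every pair is a Killing pair. It is an IM metric exactly when the bracket is $\nabla$-parallel. So a bundle of Lie algebras has an IM metric only if it is locally trivial.
\end{example}

\subsection{Differentiation}

\begin{proposition}\label{diff}
Let $\eta$ be the metric on $M$ induced by a $1$-metric $\eta_1$ on $G$. Then there is a connection $\nabla$ such that $(\eta,\nabla)$ is a Killing pair. If $\eta_1$ is induced by a $2$-metric, then $\nabla$ can be chosen so that $(\eta,\nabla)$ is an IM metric.
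\end{proposition}

\begin{proof}
Let $\sigma_g:T_{s(g)}M\to T_gG$ be the lift orthogonal to $\ker ds$, so that $\sigma_g\eta^{-1}=\eta_1^{-1}s^*$. Put $\lambda_g=dt\circ\sigma_g$, and identify $\ker d_gs$ with $A_{t(g)}$ by right translation. Then $\eta_1^{-1}=\sigma_g\eta^{-1}\sigma_g^*+k_g$ with $k_g\in S^2A_{t(g)}$. Since $t$ is a Riemannian submersion,
\begin{equation}\label{push}
\eta^{-1}_{t(g)}=\lambda_g\eta^{-1}_{s(g)}\lambda_g^*+\rho k_g\rho^*.
\end{equation}

At a unit we have $TG=TM\oplus A$ and $\sigma X=X+\beta X$, for a bundle map $\beta:TM\to A$. Write
\[
s^*\alpha=\tfrac12(t^*+s^*)\alpha-\tfrac12(t^*-s^*)\alpha.
\]
The first term is fixed by the inversion, which is an isometry, so $\eta_1^{-1}$ sends it into $TM$. The covector $(t^*-s^*)\alpha$ vanishes on $TM$ and equals $\rho^*\alpha$ on $A$. Hence
\begin{equation}\label{beta}
\beta\eta^{-1}=\beta_0\rho^*
\end{equation}
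for a smooth bundle map $\beta_0:A^*\to A$. In particular $\beta$ vanishes on $N$.

For $g$ near the units, let $\tau_g:A_{s(g)}\to A_{t(g)}$ be the parallel transport of an auxiliary connection along the short geodesic from $s(g)$ to $t(g)$. Put
\[
\sigma'_g=\sigma_g-\tau_g\beta,\qquad \lambda'_g=dt\circ\sigma'_g.
\]
Near the units, $\sigma'$ is a section of $J^1G\to G$. It preserves units and agrees with $\sigma$ on $N$. Its derivative is a splitting $j:A\to J^1A$, that is, a connection.

Substitute $\lambda_g=\lambda'_g+\rho\tau_g\beta$ in \eqref{push}. By \eqref{beta}, the cross terms are $\rho\tau_g\beta_0(\lambda'_g\rho)^*$ and its transpose. Since the anchor is $J^1G$-equivariant, we obtain, with $x=s(g)$,
\[
(\lambda'_g)^{-1}\eta^{-1}_{t(g)}\big((\lambda'_g)^{-1}\big)^*-\eta_x^{-1}=\rho_x\,\mathsf{m}_g\,\rho_x^*,
\]
where $\mathsf{m}_g\in S^2A_x$ is smooth in $g$. Differentiating along the source fibres at the units gives $\bn_a\eta^{-1}=\rho\,\mathsf{m}(a)\rho^*$. Lemma \ref{correct} produces a Killing pair. Its splitting $j'$ satisfies $(j'a-ja)|_N=0$.

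Now suppose that $\eta_1$ comes from a $2$-metric $\eta_2$. For $\alpha\in\ann\rho(A_x)$ and $h:x\to y$, there is a unique $h\alpha\in\ann\rho(A_y)$ with $s^*\alpha=t^*(h\alpha)$ at $h$. If $X=\eta^{-1}\alpha\in N_x$, then $\lambda_hX=\eta^{-1}(h\alpha)\in N_y$. At a composable pair $(g,h)$, consider the covector
\[
\varpi=p_2^*\alpha=p_1^*(h\alpha)=p_0^*(gh\alpha).
\]
It is a pullback along each of the three face maps. These are Riemannian submersions, so they send $\eta_2^{-1}\varpi$ to $\sigma_g\lambda_hX$, $\sigma_hX$ and $\sigma_{gh}X$. Thus, as in \cite{dHF1},
\begin{equation}\label{mult}
\sigma_{gh}X=dm(\sigma_g\lambda_hX,\sigma_hX)\qquad\text{for } X\in N.
\end{equation}

Fix an orbit $O$. Let $\mathcal J\subseteq (J^1G)_O$ consist of the jets $\zeta$ that agree on $N$ with $\sigma_g$, where $g$ is the arrow under $\zeta$. It is open in an affine bundle over $G_O$, and by \eqref{mult} it is a Lie subgroupoid. It contains $\sigma'_g$ for $g\in G_O$ near the units. Its algebroid is therefore
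\[
j(A_O)\oplus\Hom(TM|_O/N_O,A_O).
\]
This subalgebroid contains $j'(A_O)$. Hence $[j'a,j'b]-j'[a,b]$ vanishes on $N_O$. By \eqref{jet} and Proposition \ref{relation}, the Killing pair is an IM metric.
\end{proof}

For $1$-metrics, the converse is a local problem on $G$.

\begin{theorem}\label{one}
Let $G$ be Hausdorff and source-connected. A metric $\eta$ on $M$ is induced by a $1$-metric on $G$ if and only if it belongs to a Killing pair on $A$.
\end{theorem}

\begin{proof}
One direction is Proposition \ref{diff}. For the other, choose a positive definite $\ell\in\Gamma(S^2A)$ so small that $\theta=\eta^{-1}-\rho\ell\rho^*$ is positive definite. Then $\bn_a\theta=-\rho(\bn_a\ell)\rho^*$. By Lemma \ref{correct}, there is a splitting $j$ such that every $j(a)$ annihilates $\theta$.

Let $\mathcal U\subseteq G$ be the set of arrows near which $J^1G\to G$ has a smooth section $\zeta$ with $\lambda_\zeta$ preserving $\theta$. Take a local frame $a_i$ of $A$. The time-one flows of the right-invariant fields $j(\sum u^ia_i)$, started at units and with $u$ small, lift a chart of $G$. So $\mathcal U$ contains the units. It is open, and it is closed under products because multiplication is a submersion. Since $G$ is source-connected, $\mathcal U=G$.

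For each such section, $\zeta\theta\zeta^*+\ell_1$ is positive definite by Lemma \ref{vertical}, and both $s$ and $t$ send it to $\eta^{-1}$. Glue these tensors with a partition of unity on $G$, and average the result with its image under the inversion. The inverse of the tensor so obtained is a $1$-metric inducing $\eta$.
\end{proof}

\subsection{Neighbourhoods of orbit closures}\label{closures}

In this subsection $(\eta,\nabla)$ is a complete IM metric, $M$ is connected, and $S$ is the closure of an orbit. By Proposition \ref{anchor} and Theorem \ref{molino}, $S$ is a closed invariant embedded submanifold in which every orbit is dense. So $S$ is its only nonempty open invariant subset. In particular $\rho$ has constant rank on $S$.

We have two normal representations, $\nu=TS^\perp$ and $N_S\supseteq\nu$. Let $d_S$ be the distance to $S$, and let $\nu_\ve=\{v\in\nu:|v|<\ve\}$.

\begin{lemma}\label{tube}
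The function $d_S$ is constant on orbits. For all small enough $\ve>0$:
\begin{enumerate}
\item[(a)] $\exp$ is a diffeomorphism from $\nu_\ve$ onto the invariant open set $U=\{d_S<\ve\}$;
\item[(b)] for every orbit $O\subseteq S$, the map $\exp:N_O\to M$ is a local diffeomorphism at each point of $\nu_\ve|_O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y(\tau)$, $\tau\in[0,1]$, be an integral curve of $\rho a$. By completeness, $y(0)=\exp v$ for some $v\in\nu$ with $|v|=d_S(y(0))$. Pull $a$ back through the fibrewise isomorphism $\Exp$ to a section of $A_S\ltimes\nu$. Its anchor is a vector field on $\nu$ that preserves the norm and is $\exp$-related to $\rho a$. The integral curve through $v$ stays in the compact set
\[
\{v'\in\nu:\ |v'|=|v|,\ \exp v'\in y([0,1])\},
\]
so it exists up to time $1$. Hence $d_S(y(1))\le d_S(y(0))$. Equality follows by reversing time.

The set $\{v\in\nu:d_S(\exp v)=|v|\}$ is therefore closed and invariant under $A_S\ltimes\nu$. It contains a ball of some radius $2\ve$ in one fibre. Since the representation is orthogonal and the orbits are dense in $S$, it contains $\nu_{2\ve}$.

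So every geodesic normal to $S$ minimizes the distance to $S$ up to length $2\ve$. Before that length it is the unique minimizer and has no focal point of $S$, which gives (a). It also minimizes the distance to a small piece of the orbit $O\subseteq S$ through its initial point. So it has no focal point of $O$ before that length, which gives (b).
\end{proof}

For $v\in\nu_\ve$ based at $x$, define
\[
e_v:N_x\to T_{\exp v}M,\qquad e_v(u)=\frac{d}{d\tau}\Big|_{\tau=0}\exp(v+\tau u).
\]
We shall write the transverse metric on $U$ as the image under $e$ of an invariant tensor. This requires an average. The orbit need not be closed and the isotropy need not be compact, so we average over a group provided by the next lemma.

Let $\mathfrak h_x\subseteq\mathfrak{so}(N_x)$ be the image of $\ker\rho_x$ under $\bn$. Let $F\to S$ be the bundle of orthonormal frames $f:\R^k\to N_x$. By \textbf{transport} we mean the isometries between fibres of $N_S$ obtained by composing flows of the fields $\xi_a$.

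\begin{lemma}\label{frames}
There are a closed subgroup $K\subseteq O(k)$ and a smooth principal $K$-subbundle $Q\subseteq F$ over $S$ which is the closure of a single transport orbit. The subspaces
\[
\mathbb V=f^{-1}(\nu_x)\subseteq\R^k,\qquad \mathfrak h=f^{-1}\mathfrak h_xf\subseteq\mathfrak{so}(k)
\]
do not depend on $f\in Q$.
\end{lemma}

The proof is in Appendix \ref{app}.

\begin{proposition}\label{theta}
There is a smooth family of positive definite tensors $\theta_v\in S^2N_x$, for $v\in\nu_\ve$ based at $x$, which is equivariant under transport and satisfies
\begin{equation}\label{match}
\theta_v(e_v^*\alpha,e_v^*\alpha)=\eta^{-1}(\alpha,\alpha)\qquad\text{for all }\alpha\in\ann\rho(A_{\exp v}).
\end{equation}
\end{proposition}

\begin{proof}
Choose a complement $A'$ to $\ker\rho$ in $A_S$, and let $O$ be the orbit of $x$. Then
\[
T_vN_O=N_x\oplus\{\xi_a(v):a\in A'_x\}.
\]
The tangent space to the orbit of $v$ is the sum of $\mathfrak h_xv$ and the second summand. By Lemma \ref{tube}(b) and Proposition \ref{anchor},
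\[
T_{\exp v}M=e_v(N_x)\oplus\rho\big(\Exp(A'_x,v)\big),
\]
and $e_v^*$ maps $\ann\rho(A_{\exp v})$ isomorphically onto $\ann(\mathfrak h_xv)\subseteq N_x^*$. Let $\theta^0_v\in S^2N_x$ be the image of $\eta^{-1}$ under the projection onto the first summand. It is smooth in $v$, positive definite, and satisfies \eqref{match}. Any tensor with the same restriction to $\ann(\mathfrak h_xv)$ also satisfies \eqref{match}.

This restriction is equivariant. Indeed, near $\nu_\ve|_O$ the map $\Exp$ is a local isomorphism from $A_O\ltimes N_O$ to $A$. Hence the flows of the $\xi_a$ preserve the transverse metric of $\exp^*\eta$. These flows are fibrewise linear, so they act on the conormal spaces $\ann(\mathfrak h_xv)$ by transport.

For $f\in Q$ and $z\in\mathbb V$ with $|z|<\ve$, put $\Theta(f,z)=f^{-1}\cdot\theta^0_{fz}\in S^2\R^k$. Then $\Theta(f\gamma,z)=\gamma^{-1}\cdot\Theta(f,\gamma z)$ for $\gamma\in K$. The restriction of $\Theta(f,z)$ to $\ann(\mathfrak hz)$ is constant as $f$ runs over a dense transport orbit, so it is independent of $f\in Q$. Fix $f_0\in Q$ and put
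\[
\overline\Theta(z)=\int_K\Theta(f_0\gamma,z)\,d\gamma ,
\]
using the normalized Haar measure. This tensor is positive definite, has the same restriction to $\ann(\mathfrak hz)$, and satisfies $\overline\Theta(\gamma z)=\gamma\cdot\overline\Theta(z)$. So $\theta_{fz}=f\cdot\overline\Theta(z)$ is well defined and smooth, and it satisfies \eqref{match}. It is equivariant because transport preserves $Q$.
\end{proof}

\subsection{Integration}

We can now prove the correspondence.

\begin{theorem}\label{main}
Let $G\rightrightarrows M$ be a Lie groupoid with Lie algebroid $A$.
\begin{enumerate}
\item[(a)] The metric induced on $M$ by a $2$-metric on $G$ belongs to an IM metric on $A$.
\item[(b)] If $G$ is source-simply-connected and $(\eta,\nabla)$ is a complete IM metric on $A$, then $G$ has a simplicial metric with the same transverse metric as $\eta$.
\end{enumerate}
In particular, if $G$ is source-simply-connected and $M$ is compact, then there are bijections
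\[
\frac{\{\text{simplicial metrics on }G\}}{\text{equivalence}}\ \cong\
\frac{\{2\text{-metrics on }G\}}{\text{equivalence}}\ \cong\
\frac{\{\text{IM metrics on }A\}}{\text{equivalence}} .
\]
\end{theorem}

\begin{proof}
Part (a) is Proposition \ref{diff}. The last statement follows from (a) and (b), since an equivalence class of each kind is determined by its transverse metric. To prove (b), we may assume that $M$ is connected.

Let $S$ be an orbit closure, and let $\ve\le1$, $U$ and $\theta$ be as in \S\ref{closures}. The groupoid $G_S$ is source-simply-connected, so $N_S$ integrates to an orthogonal representation of it. Its arrows act by transport, so they preserve $\nu$ and $\theta$. By Proposition \ref{relation}(c) and Lie's second theorem, $\Exp$ integrates to a morphism
\[
\Psi:G_S\ltimes N_S\longrightarrow G .
\]
The restriction $G_S\ltimes\nu_\ve\to G_U$ is an isomorphism. Indeed, both groupoids are source-simply-connected, and it induces an isomorphism of their algebroids by Lemma \ref{tube}(a).

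The nerve $(G_S\ltimes N_S)^{(n)}$ is a vector bundle over $G_S^{(n)}$. Its fibre at $(g_{ij})$ consists of the tuples $(v_0,\dots,v_n)$ with $v_i\in N_{x_i}$ and $v_i=g_{ij}v_j$. Each vertex identifies this fibre with $N_{x_i}$. When the $v_i$ lie in $\nu_\ve$, equivariance shows that all the $\theta_{v_i}$ define the same symmetric tensor, tangent to the fibre at that point. These tensors correspond to each other under permutations and face maps.

Push them forward by the differential of $\Psi^{(n)}$. Since $\Psi^{(n)}$ maps $(G_S\ltimes\nu_\ve)^{(n)}$ diffeomorphically onto $G_U^{(n)}$, we get smooth positive semidefinite tensors
\[
\kappa_n^S\in\Gamma\big(S^2TG_U^{(n)}\big).
\]
Since $\Psi$ is a morphism, $\kappa^S_n$ is $S_{n+1}$-invariant and each face map sends it to $\kappa^S_{n-1}$. At $\exp v$ we have $\kappa_0^S=e_v\theta_ve_v^*$. By \eqref{match}, this agrees with $\eta^{-1}$ on $\ann\rho(A)$.

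Next we glue. Fix an orbit closure $S_0$. Each $d_S$ is constant on orbit closures, so the distance between orbit closures is a metric on the set $\mathcal X$ of all of them. For $x\in S_0$, the closed ball of radius $r$ about $S_0$ in $\mathcal X$ is the image of the closed ball of radius $r$ about $x$ in $M$. It is therefore compact.

For each integer $r\geq 0$, cover the annulus $\{r\le d(S_0,\cdot)\le r+1\}$ by finitely many balls of radius $\ve_i/2$ centred at points $S_i$ of that annulus. Here $\ve_i\le1$ is the radius chosen above for $S_i$. The corresponding sets $U_i$ form a locally finite cover of $M$. The function $d_{S_i}^2$ is smooth and invariant on $U_i$. Normalizing bump functions of the $d_{S_i}^2$ gives a smooth invariant partition of unity $\chi_i$ subordinate to the $U_i$. By invariance, $\chi_i\circ p_j$ does not depend on $j$.

Choose $\ell$ as in Lemma \ref{vertical}, and put
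\[
\kappa_n=\ell_n+\sum_i(\chi_i\circ p_0)\,\kappa_n^{S_i}.
\]
This tensor is smooth, positive semidefinite and $S_{n+1}$-invariant, and each face map sends it to $\kappa_{n-1}$. A null covector of $\kappa_n$ is null for $\ell_n$, so it has the form $p_0^*\alpha$ with $\alpha\in\ann\rho(A)$. For such covectors,
\[
\kappa_n(p_0^*\alpha,p_0^*\alpha)=\sum_i\chi_i\,\kappa_0^{S_i}(\alpha,\alpha)=\eta^{-1}(\alpha,\alpha).
\]
Hence $\kappa_n$ is positive definite. The metrics $\eta_n=\kappa_n^{-1}$ form a simplicial metric. The last formula, with $n=0$, shows that its transverse metric is that of $\eta$.
\end{proof}

The next two examples show that neither hypothesis in (b) can be omitted.

\begin{example}[Completeness]
Let $M=(\R^2\times\mathbb H)\setminus\{0\}$, with points $(p,z)$, and let $\vartheta$ be the polar angle of $p$. On $M_1=\{p\ne0\}$, consider the Lie algebra of vector fields
\[
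X+\big(\tfrac14d\vartheta(X)\,zi+uz\big),\qquad X\in\R^2,\quad u\in\operatorname{Im}\mathbb H .
\]
In the local coordinate $z'=ze^{-i\vartheta/4}$, these are the fields $X+uz'$. They are Killing fields of the metric $\eta'=|dp|^2+|dz'|^2$, which is well defined on $M_1$. Where $z\neq0$, the anchor identifies the action algebroid with $\ker d|z|$. So the action algebroid glues with the foliation $\ker d|z|$ on $M_2=\{z\ne0\}$ to a Lie algebroid $A$ over $M$. Its anchor is injective on a dense open set, so it is integrable \cite{Deb,CF}.

Let $\eta^{-1}$ be a convex combination, with smooth coefficients, of $(\eta')^{-1}$ and the inverse Euclidean metric, equal to $(\eta')^{-1}$ near $\{z=0\}$. Then $d|z|$ has norm one, so the foliation on $M_2$ is Riemannian. Examples \ref{action} and \ref{foliation} give Killing pairs with metric $\eta$ near $\{z=0\}$ and on $M_2$. The Killing equation is pointwise affine in $\nabla$, so they can be glued by a partition of unity. By Example \ref{injective}, the result is an IM metric.

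Let $G$ be the source-simply-connected integration, and let $p=(1,0)$. Flow from $(p,z)$ once around the unit circle of $\R^2$, and then for unit time along $u=-\pi i/2$. This gives a smooth family of arrows
\[
g_z:(p,z)\to(p,-izi).
\]
For real $z>0$, the arrow $g_z$ is a loop in the simply connected leaf $\R^2\times S^3$, so it is a unit. These units converge both to $1_{(p,0)}$ and to $g_0$.

If $G$ had a $1$-metric, the map $g\mapsto\lambda_g$ in the proof of Proposition \ref{diff} would be continuous. It would then take the same value at these two arrows. But on the normal space $\mathbb H$, the first induces the identity and the second induces $z\mapsto-izi$. So $G$ has no $1$-metric. No other integration of $A$ has one either, since it would pull back to $G$.
\end{example}

\begin{example}[Source fibres]
The trivial line bundle over $\R/2\pi\mathbb Z$, with zero anchor and zero bracket, has complete IM metrics. Let $G$ be the quotient of this bundle of groups by the subgroups $\Lambda_x=\mathbb Z\cdot(1/\sin x)$, with $\Lambda_x=0$ when $\sin x=0$. By \eqref{mult}, a $2$-metric on $G$ would give a vector field $\partial_x+c(x)y\,\partial_y$ on the line bundle that is tangent to $\Lambda$, with $c$ smooth. Then $1/\sin x$ would solve $y'=c(x)y$ on $(0,\pi)$. This is impossible, because solutions of that equation are bounded there.
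\end{example}

\section{Lie algebroids of Riemannian groupoids}\label{s5}

We now drop the assumption that $A$ is integrable. We use the following form of \cite[Theorem 4.1]{CF}. Call $b\in A_x$ a \textbf{period} if it lies in the centre of $\ker\rho_x$ and the constant $A$-path $b$ is $A$-homotopic to the trivial path. Then $A$ is integrable if and only if no sequence of nonzero periods converges to a point of the zero section. In general this condition compares different orbits. With a complete IM metric it can be checked on each orbit separately.

\begin{proposition}\label{lie3}
Let $A$ have a complete IM metric. Then $A$ is integrable if and only if $A_O$ is integrable for every orbit $O$. In that case its source-simply-connected integration is Hausdorff.
\end{proposition}

\begin{proof}
For $v\in N_O$, let $B_v$ be the restriction of $A_O\ltimes N_O$ to the orbit of $v$. By \eqref{flow} and Proposition \ref{relation}, the map
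\[
(a,u)\longmapsto(\Exp(a,u),\varphi_1u)
\]
is a morphism $B_v\to B_{\varphi_1v}$. Reversing time gives its inverse. So on $B_v$ the map $\Exp$ is an isomorphism followed by the projection $B_{\varphi_1v}\to A$. For the action algebroid of a representation, $A$-homotopies lift along the projection, by flat parallel transport. We conclude:
\begin{itemize}
\item[$(*)$] a path in $A_O\ltimes N_O$ is homotopically trivial whenever its image under $\Exp$ is.
\end{itemize}

Restrictions of an integrable algebroid to its orbits are integrable. Conversely, suppose that all the $A_O$ are integrable, and that nonzero periods of $A$ converge to $0_x$, with $x\in O$. Over a neighbourhood of $0\in N_x$ in $N_O$, the map $\Exp$ is an isomorphism. By $(*)$, the preimages of these periods are nonzero periods of $A_O\ltimes N_O$ converging to the zero section. This is impossible: the representation $N_O$ integrates to the source-simply-connected groupoid of $A_O$, so $A_O\ltimes N_O$ is integrable.

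Finally, let $G$ be the source-simply-connected integration, and let $g\in G_O$ be an arrow that is not a unit. The morphism $G_O\ltimes N_O\to G$ integrating $\Exp$ is a local diffeomorphism at $(g,0)$. By $(*)$, it sends only units to units. The transitive groupoid $G_O$ is Hausdorff, so $(g,0)$ has a neighbourhood containing no units, and hence so does $g$. The units of $G$ are thus closed, which means that $G$ is Hausdorff.
\end{proof}

Together with Theorem \ref{main}, this gives the following characterization.

\begin{theorem}
For a Lie algebroid $A$ over a compact manifold, the following are equivalent:
\begin{enumerate}
\item[(a)] $A$ is the algebroid of a Lie groupoid with a $2$-metric;
\item[(b)] $A$ is the algebroid of a Hausdorff source-simply-connected Lie groupoid with a simplicial metric;
\item[(c)] $A$ has an IM metric, and its restriction to each orbit is integrable.
\end{enumerate}
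\end{theorem}

\begin{example}
Suppose that $A$ is regular, and put $\mathfrak g=\ker\rho$. By Example \ref{foliation} and Proposition \ref{anchor}, $A$ has a Killing pair exactly when its foliation admits a metric making it Riemannian.

For such a pair, $\cR|_N$ is a $2$-cocycle on $A$ with values in $\Hom(N,\mathfrak g)$. Its class in $H^2(A;\Hom(TM/\rho(A),\mathfrak g))$ is the characteristic class of the adjoint representation \cite{GM,AAC}, which depends only on $A$. Two connections forming Killing pairs with $\eta$ differ, in the directions of $N$, by a form $\psi\in\Omega^1(A;\Hom(N,\mathfrak g))$, and every $\psi$ occurs. By \eqref{R1}, this changes $\cR|_N$ by $-d_A\psi$.

So a regular source-simply-connected groupoid over a compact manifold has a $2$-metric if and only if its orbit foliation is Riemannian for some metric and this class vanishes.
\end{example}

\appendix

\section{Frame bundles over orbit closures}\label{app}

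Here we prove Lemma \ref{frames}, keeping the notation of \S\ref{closures}. Passing to frames is Molino's method \cite{Mol}. Related constructions for singular Riemannian foliations appear in \cite{AR,AIMS}.

Let $H=N_S\cap TS$, so that $TS=\rho(A_S)\oplus H$. This subbundle is preserved by $\bn$. Let $\nabla^\eta$ be the Levi-Civita connection, with curvature $R^\eta$. Let $D$ be the metric connection on $N_S$ obtained from it by orthogonal projection.

\begin{lemma}\label{kostant}
For $w\in\Gamma(H)$ and $a\in\Gamma(A_S)$, we have on $N_S$
\[
[\bn_a,D_w]=D_{\bn_aw}-\bn_{\nabla_wa}.
\]
\end{lemma}

\begin{proof}
Put $B_aX=\nabla^\eta_X(\rho a)-\rho(\nabla_Xa)$. Then $\bn_a=\nabla^\eta_{\rho a}-B_a$, so $B_a$ is skew. Hence
\[
C(X)=R^\eta(X,\rho a)-(\nabla_XB)_a
\]
is skew as well, where $B$ is differentiated using $\nabla$ and $\nabla^\eta$. From $[X,\rho a]=\rho\nabla_Xa-\bn_aX$ we get
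\begin{equation}\label{comm}
[\nabla^\eta_X,\bn_a]=C(X)+\bn_{\nabla_Xa}-\nabla^\eta_{\bn_aX}.
\end{equation}
The tensor $B$ is the covariant derivative of $\rho$, so the Ricci identity gives
\[
(\nabla_XB)_aY-(\nabla_YB)_aX=R^\eta(X,Y)\rho a-\rho\big(R^\nabla(X,Y)a\big).
\]
Together with the first Bianchi identity, this yields
\[
C(X)Y-C(Y)X=\rho\big(R^\nabla(X,Y)a\big).
\]
On $N_x$, the trilinear form $\eta(C(X)Y,Y')$ is therefore symmetric in $(X,Y)$ and skew in $(Y,Y')$, so it vanishes. Now take $X=w$ in \eqref{comm}, apply it to a section of $N_S$, and project to $N_S$. Since this projection commutes with $\bn$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{frames}]
The operators $\bn_a$ and $D_w$ correspond to $O(k)$-invariant vector fields $\hat a$ and $\hat w$ on $F$. The $\hat a$ define an action of $A_S$, whose orbits are the transport orbits. Let $\mathcal D$ be the distribution they span. Its rank over $x$ is $\operatorname{rank}\rho+\dim\mathfrak h_x$. This function on $S$ is lower semicontinuous and constant on orbits, so it is constant. Thus $\mathcal D$ is a regular foliation, and the $\mathfrak h_x$ form a smooth bundle.

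Let $A'$ be a complement to $\ker\rho$ in $A_S$. Then $TF$ is the direct sum of $\widehat{A'}$, $\widehat H$ and the vertical bundle. Declare the summands orthogonal. Give the first two the metric lifted from $\eta$, and the third a bi-invariant metric of $O(k)$. Then $F\to S$ is a proper Riemannian submersion onto a complete manifold, so $F$ is complete.

On $\ann\mathcal D$, the inverse metric is
\[
\sum_i\hat w_i\otimes\hat w_i+\sum_l Y_l\otimes Y_l,
\]
where the $w_i$ form a local orthonormal frame of $H$ and the $Y_l$ are orthonormal fundamental fields. The field $\hat a$ commutes with the $Y_l$. By Lemma \ref{kostant}, it acts on the $\hat w_i$ by a skew matrix, modulo $\mathcal D$. So $\mathcal D$ is Riemannian, and Theorem \ref{molino} applies to it.

Let $Q$ be the closure of a leaf, and let $K=\{\gamma\in O(k):Q\gamma=Q\}$, a closed subgroup. The group $O(k)$ permutes the leaf closures, and these are pairwise disjoint. Hence each nonempty fibre of $Q\to S$ is a single $K$-orbit. The map $Q\to S$ is proper with dense image, so it is onto. Its set of regular values is nonempty by Sard's theorem and open by properness. It is also invariant, because the flows of the $\hat a$ preserve $Q$. So it is all of $S$, and $Q$ is a principal $K$-subbundle.

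Finally, transport preserves $\nu$. It also preserves the bundle of the $\mathfrak h_x$, since $[\bn_a,\bn_b]=\bn_{[a,b]}$ on $N_S$ and $\ker\rho$ is an ideal. So $f^{-1}(\nu_x)$ and $f^{-1}\mathfrak h_xf$ are continuous in $f$ and constant on a dense subset of $Q$. They are therefore constant on $Q$.
\end{proof}

\end{document}
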